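# Charged instantons in Lovelock-Maxwell theory and a critical dimension for black hole pair creation

Claude

*Autonomous unpublished manuscript*

We study the creation of charged black hole pairs in de Sitter space in Lovelock-Maxwell theory of any order $K$ and dimension $D\ge5$. For positive couplings, we prove that the rate is suppressed for all couplings, masses and charges if and only if $K\le2$ or $D\ge4K-2$. In every other case a ghost-free de Sitter vacuum can have less entropy than the Nariai solution. For the Einstein-Gauss-Bonnet theory, with either sign of the coupling, we show that pair creation can be unsuppressed exactly when the graviton is a ghost.

## 1. Introduction.

In Einstein gravity, black hole pairs are created in de Sitter space through the Nariai instanton [1] and its charged relatives [2,3]. In any dimension, the exponent of the rate is the total entropy of the event and cosmological horizons minus the entropy of empty de Sitter space [4]. This exponent is negative, in agreement with the idea that the de Sitter entropy is an upper bound [5], although the bound can fail for flux compactifications [6].

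Less is known in Lovelock gravity [7]. Its spherical solutions [8], their de Sitter branches with the limiting Nariai mass [9], and its product solutions [10] have been studied in detail. For pair creation, Mignemi [11] considered the five-dimensional Einstein-Gauss-Bonnet-Maxwell theory without cosmological constant. He found a charged $S^2\times S^3$ instanton whose exponent is positive at small charge. He also asked whether the analogous solutions in higher dimensions are limits of black holes. The de Sitter vacuum of that model has a ghost graviton [12] and negative entropy (see [13] on negative entropies). Later work concerned four dimensions: a topological Gauss-Bonnet term enhances the rate [14], and four-derivative corrections have been computed to first order [15]. To our knowledge, the sign of the exponent has not been determined for general dynamical Lovelock terms at finite coupling.

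In this paper we determine when pair creation is suppressed. If all the couplings are positive, suppression is guaranteed precisely for $K\le2$ or $D\ge4K-2$. For instance, in the cubic theory it always holds for $D\ge10$, while it can fail for $D=7,8,9$, although the vacuum is ghost-free and all the entropies are positive. In the Gauss-Bonnet case we extend the instability of [11] to every dimension and cosmological constant, and prove that it occurs only in ghost vacua. We also answer the question raised in [11].

## 2. The lorentzian solutions.

We take $D\ge5$, $D\ge2K+1$, and write $n=D-2$, $m_k=D-2k$. The action is

$$I={1\over16\pi}\int d^Dx\sqrt{-g}\left[\sum_{k=0}^K{(m_k-1)!\over(D-3)!}\,c_k{\cal L}_k-{1\over4}F^2\right],\tag{1}$$

where ${\cal L}_k=2^{-k}\delta^{a_1\dots a_{2k}}_{b_1\dots b_{2k}}R^{b_1b_2}{}_{a_1a_2}\cdots R^{b_{2k-1}b_{2k}}{}_{a_{2k-1}a_{2k}}$. Thus ${\cal L}_0=1$, ${\cal L}_1=R$, and ${\cal L}_2$ is the Gauss-Bonnet term. The couplings enter through the polynomial

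$$W(\psi)=\sum_{k=0}^Kc_k\psi^k.\tag{2}$$

De Sitter space of radius $L$ is a solution if $W(L^{-2})=0$. The kinetic term of its graviton is proportional to $W'(L^{-2})$, so the vacuum is ghost-free when this number is positive, and is a ghost vacuum when it is negative [9,12].

The charged static solutions are [8]

$$ds^2=-Vdt^2+V^{-1}dr^2+r^2d\Omega_n^2,\qquad V=1-r^2\psi(r),\qquad F_{01}={Q\over r^n},\tag{3}$$

$$W(\psi)={\mu\over r^{n+1}}-{q^2\over r^{2n}},\qquad q^2={Q^2\over2n(n-1)},\tag{4}$$

with orthonormal indices on $F$. A solution lies on the branch of a given vacuum if $\psi$ stays in the interval around $L^{-2}$ on which $W'\neq0$. We define

$$M(r)=r^{n+1}W(r^{-2})+{q^2\over r^{n-1}},\qquad \rho(r)=r^{n-1}W'(r^{-2})=\sum_kkc_kr^{m_k-1}.\tag{5}$$

The horizons are roots of $M(r)=\mu$, and near them (4) reads

$$M(r)-\mu=\rho(r)V+O(V^2).\tag{6}$$

We shall denote by $a$ and $b$, with $a\le b$, the radii of the event and cosmological horizons.

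There are also product solutions [10],

$$ds^2={1\over A}(-\sin^2\chi\,d\tau^2+d\chi^2)+a^2d\Omega_n^2,\qquad F_{01}={Q\over a^n},\tag{7}$$

with $A>0$. As will be checked in the next section, their field equations are

$$M'(a)=0,\qquad 2\rho(a)A=-M''(a).\tag{8}$$

If $\rho(a)\ne0$, they follow from (3) by the limiting procedure of [1]. Set $\mu=M(a)+{1\over2}M''(a)\epsilon^2$, $r=a+\epsilon\cos\chi$ and $t=\tau/A\epsilon$. Then (6) gives $V=A\epsilon^2\sin^2\chi+O(\epsilon^3)$, and (3) tends to (7) as $\epsilon\to0$. We include these Nariai solutions as the case $a=b$.

The model of [11] has $W=\psi-\alpha\psi^2$ with $\alpha>0$, and $L^2=\alpha$. The first equation (8) becomes $(n-1)q^2=a^{2n-4}[(n-1)a^2-(n-3)\alpha]$. Since $q^2\ge0$, this implies $M''(a)>0$. The second equation then forces $\rho(a)\neq0$, and

$$A={(n-1)^2a^2-(n-2)(n-3)\alpha\over a^2(2\alpha-a^2)}.\tag{9}$$

So $A>0$ requires $a^2<2\alpha$, which is the condition for lying on the de Sitter branch. Moreover, $M$ increases for $r>a$. Beyond the cosmological horizon of the nearby black holes one has therefore $W(\psi)<W(r^{-2})\le\max W$, and no branch singularity is met. Hence all the solutions $dS_2\times S^n$ of that model are limits of asymptotically de Sitter black holes, which settles the question of [11].

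## 3. The euclidean action.

The euclidean continuations of (3) and (7) both have the form

$$ds^2=u(\xi)^2d\tau^2+d\xi^2+r(\xi)^2d\Omega_n^2,\tag{10}$$

where $\tau$ has period $\beta$. The curvature is diagonal, with sectional curvatures $\psi=(1-\dot r^2)/r^2$, $\lambda_0=-\dot u\dot r/ur$, $\lambda_1=-\ddot r/r$ and $\lambda=-\ddot u/u$. Then ${\cal L}_k$ is a sum, over ordered $2k$-tuples of distinct indices, of products of $k$ sectional curvatures. Counting the terms gives

$${(m_k-1)!\over(D-3)!}{\cal L}_k=n\left[(m_k-1)\psi^k+2k\psi^{k-1}(\lambda_0+\lambda_1)+{2k\over m_k}\left(\psi^{k-1}\lambda+2(k-1)\psi^{k-2}\lambda_0\lambda_1\right)\right].\tag{11}$$

The instanton is cut in half along a totally geodesic surface, where the gravitational boundary terms vanish. The boundary term that fixes the electric charge [2] can be converted into a volume integral by the Maxwell equation, and it reverses the sign of the $F^2$ term. The euclidean electric field is imaginary, so the net matter contribution is ${1\over32\pi}\int\sqrt g\,Q^2r^{-2n}$. This is also the action of the dual magnetic $n$-form, and all that follows applies to both theories.

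With $\zeta=1-\dot r^2$, the action of the two halves together is

$$I_E=-{n\Omega_n\beta\over16\pi}\int d\xi\left[u{\cal H}-2{d\over d\xi}(\dot uY)\right],\tag{12}$$

where $\Omega_n$ is the volume of the unit sphere and

$$\begin{aligned}{\cal H}&=\sum_kc_k\left[(m_k-1)r^{m_k-2}\zeta^k-2kr^{m_k-1}\zeta^{k-1}\ddot r\right]-(n-1){q^2\over r^n},\\ Y&=\sum_k{kc_k\over m_k}r^{m_k}\zeta^{k-1}.\end{aligned}\tag{13}$$

Variation of $u$ gives ${\cal H}=0$, whose first integral is (4). Near a constant $r$ one has ${\cal H}=M'(r)-2\rho(r)\ddot r+O(\dot r^2)$, and the variations of $u$ and $r$ give (8).

On shell only the total derivative in (12) survives. At a smooth horizon $\zeta=1$ and $\beta\dot u=\pm2\pi$, so each horizon contributes $-S(r)$, where

$$S(r)={n\Omega_n\over4}\int_0^r\rho(s)\,ds\tag{14}$$

is the Lovelock entropy [16]. For the sphere $S^D$ the end $r=0$ does not contribute, and $I_E=-S(L)$. The no-boundary estimate of the rate [2] is therefore

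$$\Gamma=\exp[S(a)+S(b)-S(L)],\tag{15}$$

as expected from [4,16].

Eq. (15) has been derived for smooth instantons, either of Nariai type or lukewarm ($a<b$ with equal temperatures). In Einstein gravity it is also used for unequal temperatures [4], and our bounds will cover that case too. The question is thus whether

$$S(a)+S(b)<S(L).\tag{16}$$

We shall prove the following two statements.

**(I)** *Let $c_0<0$, $c_1,c_K>0$, and $c_k\ge0$ for the other couplings. If $K\le2$ or $D\ge4K-2$, then (16) holds for all masses and charges. If $K\ge3$ and $2K+1\le D\le4K-3$, there is a nonempty open set of positive $c_1,\dots,c_K$ for which the neutral Nariai instanton has $\Gamma>1$.*

**(II)** *Let $K=2$, $c_1>0$, and let $c_0,c_2$ be any couplings admitting a de Sitter vacuum. If the vacuum is ghost-free, then (16) holds for all masses and charges on its branch. If it is a ghost vacuum, its branch contains a smooth Nariai instanton with $\Gamma>1$.*

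## 4. An upper bound on the rate.

Assume that $W'>0$ on an interval containing $a^{-2}$, $b^{-2}$ and $L^{-2}$. Write

$$\ln\Gamma={n\Omega_n\over4}E,\qquad E=\int_0^a\rho\,ds-\int_b^L\rho\,ds.$$

Let $M_0(r)=r^{n+1}W(r^{-2})$. The charge term in (5) is nonincreasing, so $M(a)=M(b)$ implies $M_0(b)\ge M_0(a)$. For $a=b$ one has instead $M_0'(a)\ge0$. This is the only property of the matter that we need. On the branch, $M_0$ is positive for $r<L$, and is nonpositive with negative derivative for $r\ge L$. It follows that $b<L$.

Since $M_0(r)=2r^{n+1}\int_r^Ls^{-D}\rho\,ds$, the condition on $M_0$ can be written

$$\Delta\equiv\int_b^Ls^{-D}\rho\,ds-\langle\rho\rangle\ge0,\qquad\langle\rho\rangle\equiv{a^{D-1}\over b^{D-1}-a^{D-1}}\int_a^bs^{-D}\rho\,ds.\tag{17}$$

Here and below, quotients are understood as limits when $a=b$.

We impose (17) with a Lagrange multiplier $N^D$, where $N>b$ will be chosen later. Define the linear functional

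$$J[\sigma]=\int_0^a\sigma\,ds-N^D\langle\sigma\rangle+\int_b^N\left({N^D\over s^D}-1\right)\sigma\,ds.\tag{18}$$

Let $\sigma$ be a positive function with $\sigma\le\rho$ on $[a,b]$ and $\sigma\ge\rho$ on $[b,L]$. Then

$$E\le J[\sigma]+\int_0^a(\rho-\sigma)\,ds.\tag{19}$$

Indeed, $E\le E+N^D\Delta$, and the latter is the expression (18) evaluated on $\rho$, with the last integral ending at $L$. If $L>N$, the part of this integral beyond $N$ is negative and can be dropped. We can then replace $\rho$ by $\sigma$ in the last two terms. If $L<N$, extending the integral to $N$ only increases it. This proves (19). The point of this bound is that $J$ does not depend on $L$.

For a power, direct integration gives

$$J[s^{p-1}]={a^p+b^p-N^p\over p}+{N^D\over D-p}\left({b^{p-1}-a^{p-1}\over b^{D-1}-a^{D-1}}-N^{p-D}\right),\tag{20}$$

with the limit taken at $p=D$.

To find the sign of (20) we need two elementary inequalities. Let $0<x\le y$, $x+y=1$, $w=xy$, and $[\nu]=(y^\nu-x^\nu)/(y-x)$ for $\nu>0$. We claim that, for $0<\epsilon<1$,

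$$[1-\epsilon]<[2+\epsilon],\qquad[2-\epsilon]<(1+2\epsilon w)\,[2+\epsilon].\tag{21}$$

Put $y/x=e^{2t}$ and

$$\phi(\nu)=\ln[\nu]=\ln{\sinh\nu t\over\sinh t}+{\nu-1\over2}\ln w.$$

Then $\phi(1)=\phi(2)=0$, and $\phi''=-t^2/\sinh^2\nu t$ is negative and increasing in $\nu$. Consequently $\phi(2+\epsilon)-\phi(1-\epsilon)$ and $\phi(2+\epsilon)-\phi(2-\epsilon)$ are convex in $\epsilon\ge0$ and vanish at $\epsilon=0$, so they lie above their tangents there. Also $\ln(1+2\epsilon w)\ge\epsilon\ln(1+2w)$. It is therefore enough to prove the positivity of

$$\begin{aligned}P_1&=\phi'(1)+\phi'(2)=t\coth t+t\coth2t+\ln w,\\ P_2&=2\phi'(2)+\ln(1+2w)=2t\coth2t+\ln w+\ln(1+2w).\end{aligned}\tag{22}$$

Both tend to zero as $t\to\infty$. In terms of $z=\tanh^2t$ one has

$$w={1-z\over4},\qquad t\coth t=\sum_{j\ge0}{z^j\over2j+1},\qquad2\coth2t=(1+z)\coth t,$$

and hence

$${dP_1\over dz}=-\sum_{j\ge1}{j-1\over4j^2-1}z^{j-1},\qquad{dP_2\over dz}=\sum_{j\ge1}\left({1\over4j^2-1}-{1\over3^j}\right)z^{j-1}.\tag{23}$$

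The first series is negative for $0<z<1$. The coefficients of the second are nonpositive for $j\le3$ and positive for $j\ge4$, and their sum is ${1\over2}-{1\over2}=0$. Replacing every $z^{j-1}$ by $z^2$ thus increases the series and makes it vanish, so it is negative as well. Both functions decrease to zero on $0\le z<1$, and (21) is proved.

From now on let $h=n/2$. The first consequence of (21) is

$$J[s^{p-1}]<0\qquad{\rm if}\quad p\ge h\quad{\rm and}\quad N^p=a^p+b^p.\tag{24}$$

By homogeneity we may set $N=1$. With $x=a^p$, $y=b^p$, $\epsilon=1/p$ and $\nu=(D-1)/p$, eq. (20) becomes

$$J[s^{p-1}]=-{1\over p\,[\nu]}\,{[\nu]-[1-\epsilon]\over\nu-(1-\epsilon)}.$$

The condition $p\ge h$ means $\nu\le2+\epsilon$. Since $\phi$ is concave, its mean slope between $1-\epsilon$ and $\nu$ is at least its mean slope between $1-\epsilon$ and $2+\epsilon$. The latter is positive by (21), which gives (24).

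The second consequence is

$$J[s^{n-1}]<0\qquad{\rm if}\quad N^h=a^h+b^h.\tag{25}$$

In fact, with $N=1$, $x=a^h$, $y=b^h$ and $\epsilon=1/h$, eq. (20) gives

$$2J[s^{n-1}]={[2-\epsilon]\over[2+\epsilon]}-1-2\epsilon w,$$

which is negative by (21).

## 5. The critical dimension.

We now prove (I). The couplings are nonnegative, so $W'>0$ for all $\psi>0$. There is a unique de Sitter vacuum, it is ghost-free, and the previous section applies.

Suppose first that $D\ge4K-2$. This is equivalent to $h\le m_k\le2h$ for $1\le k\le K$: no term of the entropy grows more slowly than the square root of the area. As a function of $X=s^h$,

$$s^{1-h}\rho(s)=\sum_kkc_kX^{m_k/h-1}$$

is then positive and concave for all $X>0$. Let $C_1+C_2X$ be the straight line that agrees with it at $s=a$ and $s=b$, or its tangent if $a=b$. The line lies below the function between these points and above it elsewhere. In particular it is positive for small and large $X$, so $C_1$ and $C_2$ are nonnegative and not both zero.

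We take $\sigma=C_1s^{h-1}+C_2s^{n-1}$ and $N^h=a^h+b^h$. Then (19), (24) and (25) give

$$E\le C_1J[s^{h-1}]+C_2J[s^{n-1}]<0,$$

which is (16).

The only case with $K\le2$ not yet covered is $D=5$, $K=2$, where $\rho=c_1s^2+2c_2$. We take $\sigma=\rho$ and $N^2=a^2+b^2+{2\over3}ab$. From (20),

$$J[1]=a+b-{5\over4}N,\qquad J[s^2]={a^2-ab+b^2\over3}\left(a+b-{N^3\over a^2+b^2}\right).\tag{26}$$

The first is negative because $25N^2-16(a+b)^2=9(a^2+b^2)-{46\over3}ab>0$. The second is negative because Bernoulli's inequality gives

$${N^6\over(a^2+b^2)^2}=(a^2+b^2)\left(1+{2ab\over3(a^2+b^2)}\right)^3>(a+b)^2.$$

Hence (16) holds in this case too.

Now let $K\ge3$ and $D\le4K-3$. With $m=D-2K$, this means $m\ge1$ and $2K\ge\max(m+3,6)$. We set $L=1$, so that $c_0=-\sum_{k\ge1}c_k$. For the neutral Nariai solution,

$$M=\sum_{k\ge1}c_k(r^{m_k-1}-r^{D-1}),\qquad M'(a)=0,\qquad E=\sum_{k\ge1}{kc_k\over m_k}(2a^{m_k}-1).\tag{27}$$

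In all the examples below $r^{-n}M'$ has negative derivative, so $M''(a)<0$ and $A>0$. The instanton is then a smooth $S^2\times S^n$, and $a$ depends continuously on the couplings. It therefore suffices to find nonnegative couplings with $E>0$, since the inequality persists for all nearby positive ones.

For $m=1$ we take $c_1=c_K=1$ and the other $c_k$, $k\geq1$, equal to zero. Then $a^2=(K-1)/2K\ge1/3$ and $n\ge5$, so

$$E=K(2a-1)+{2a^n-1\over n}>3\left({2\over\sqrt3}-1\right)-{1\over5}>0.$$

For $m\ge2$ we keep only $c_0$ and $c_K$. Then $a^{2K}=(m-1)/(D-1)$, and $E>0$ if and only if

$$\left(1+{2K\over m-1}\right)^{m/2K}<2.\tag{28}$$

The left side is strictly decreasing in $K$. For $m=2$ it is at most $7^{1/3}<2$. For $m\ge3$ it is enough to examine the value $2K=m+3$, where (28) reduces to

$$\left({m+1\over m-1}\right)^m<8.$$

The logarithm of this last expression is $2\sum_{j\ge0}m^{-2j}/(2j+1)$, which decreases with $m$, and equality holds at $m=3$. Thus (28) is true in all cases except $m=K=3$, where it becomes an equality.

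In that remaining case $D=9$, and a small Einstein term decides the sign. For $c_3=1$, $c_2=0$ and $c_1=69/256$, the equation $1-4a^6+c_1(3a^4-4a^6)=0$ is solved by $a=4/5$. Then

$$E={3\over125}-{69\over1792}\left[1-2\left({4\over5}\right)^7\right]>0.024-0.023>0.$$

This completes the proof of (I). By continuity, these examples also have $\Gamma>1$ for small nonzero charge.

## 6. The Gauss-Bonnet theory.

We turn to (II), where $\rho=c_1s^{n-1}+2c_2s^{n-3}$ and $c_1>0$.

Consider first a ghost-free vacuum. The case $c_2\ge0$ is contained in (I). If $c_2<0$, then $\rho=c_1s^{n-1}(1-r_*^2/s^2)$ with $r_*^2=-2c_2/c_1$, and $a>r_*$ on the branch of the vacuum. For $s>r_*$, $\ln\rho$ is a concave function of $\ln s$, with slope larger than $n-1$. Let $\sigma=Cs^{p-1}$ be the power that agrees with $\rho$ at $a$ and $b$, or is tangent to it if $a=b$. Then $p>n$, $\sigma\le\rho$ on $[a,b]$, and $\sigma\ge\rho$ elsewhere, including the region $s\le r_*$ where $\rho\le0$. Eqs. (19) and (24) give $E<0$.

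Consider next a ghost vacuum. Then $c_2<0$, and $\rho<0$ on $(0,L]$, so $S(L)<0$.

For $D=5$ the argument of [11] extends to any $c_0$. The first equation (8) gives $q^2=c_1a^4+2c_0a^6$, which is positive for small $a$. As $a\to0$, one finds $M''(a)\to8c_1$ and $\rho(a)\to2c_2$, so $A>0$. Since $S(a)\to0$, these instantons have $\Gamma>1$.

For $D\ge6$ we use the neutral instanton. Setting $L=1$, we have $W=c_2(\psi-1)(\psi-\theta)$, and the hypotheses imply $|\theta|<1$. With $\kappa=(1+\theta)/2$,

$$\bar\rho\equiv-\rho=2|c_2|s^{n-3}(1-\kappa s^2),\qquad-M=|c_2|r^{n-3}(1-r^2)(1-\theta r^2).$$

The condition $M'(a)=0$ reads, for $z=a^2$,

$${z\over1-z}+{\theta z\over1-\theta z}={n-3\over2}.\tag{29}$$

On $(0,1)$ the left side grows from $0$ to $\infty$ with positive derivative. So there is a unique solution, at which $M''>0$, $\rho<0$ and hence $A>0$.

We apply section 4 to the polynomial $-W$, that is to $\bar\rho$, for which (17) holds with equality. Calling $\bar E=-E$ the corresponding exponent, we must show that $\bar E<0$. By (29) and the convexity of $v/(1-v)$ for $v<1$,

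$$p\equiv1+{a\bar\rho'(a)\over\bar\rho(a)}=n-2-{2\kappa z\over1-\kappa z}\ge{n-1\over2}.\tag{30}$$

Since $\ln\bar\rho$ is concave in $\ln s$, one has $\bar\rho(s)\le\bar\rho(a)(s/a)^{p-1}$ on $(0,1]$. If $p\ge h$, we choose this power as $\sigma$, and (19) and (24) give $\bar E<0$.

If $p<h$, we choose $\sigma=\bar\rho(a)(s/a)^{h-1}$, which still exceeds $\bar\rho$ on $(a,1]$. By integration and (30),

$$\int_0^a(\bar\rho-\sigma)\,ds=a\bar\rho(a)\left[{2n-2-p\over n(n-2)}-{2\over n}\right]\le a\bar\rho(a)\,{5-n\over2n(n-2)}.$$

For $n\ge5$ this is nonpositive, and (19) and (24) again give $\bar E<0$. For $n=4$ it is at most $a\bar\rho(a)/16$, while (20) with $N^2=2a^2$ gives $J[\sigma]=-a\bar\rho(a)/10$. Thus $\bar E<0$ in all cases, and (II) is proved.

For the model of [11], the rate of the whole Nariai family follows from (15):

$$\ln\Gamma={\Omega_n\over4}\left[{n+2\over n-2}\alpha^{n/2}-2a^{n-2}\left({2n\alpha\over n-2}-a^2\right)\right].\tag{31}$$

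In five dimensions $a^2=|q|$, and

$$\ln\Gamma=-\pi^2\left[\sqrt{|q|}\,(6\alpha-|q|)-{5\over2}\alpha^{3/2}\right].$$

This agrees with eq. (23) of [11], except for the last coefficient, given there as $5/4$. Our value also follows from eq. (21) of that paper, using $R=20/\alpha$ and the volume $\pi^3\alpha^{5/2}/2$ of the half sphere.

The five-dimensional model has a further family of instantons, which was missed in [11] because only one zero of $V$ was retained. The horizons obey $a^2+b^2=\alpha+\mu$ and $ab=|q|$, and both lie on the de Sitter branch if $b^2<2\alpha$. By (6), their temperatures agree when $a(2\alpha-a^2)=b(2\alpha-b^2)$. For $a<b$ this gives

$$a^2+ab+b^2=2\alpha,\qquad\mu=\alpha-|q|,\qquad0<3|q|<2\alpha.$$

Branch singularities occur at the zeros of $r^6-4\alpha\mu r^2+4\alpha q^2$, and there are none if $27q^4>16\alpha(\alpha-|q|)^3$. In this range, which includes $0.52\,\alpha\le|q|<2\alpha/3$, one obtains smooth lukewarm instantons with

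$$\ln\Gamma=-\pi^2\left[(2\alpha+|q|)^{3/2}-{5\over2}\alpha^{3/2}\right].\tag{32}$$

## 7. Conclusion.

The instability found in [11] is a general property of the ghost vacua of the Gauss-Bonnet theory, and never occurs in its ghost-free vacua. From the cubic order on, positivity of the couplings is no longer sufficient: it guarantees suppression only for $D\ge4K-2$. Below this dimension the violation of (16) can be large. For the examples (28) with fixed $m$, the ratio $2S(a)/S(L)=2a^m$ tends to 2 as $K\to\infty$. Since $a,b<L$, no larger limit is possible with positive couplings.

Our results concern the leading exponent for static, spherically symmetric solutions. When $\Gamma>1$, the instanton outweighs the sphere in the no-boundary estimate, and (15) should no longer be read as a small decay probability. In our examples the higher curvature terms are not small at the de Sitter scale, so they do not conflict with a perturbative treatment of such terms. We have not computed the one-loop prefactor, whose interpretation is delicate already in Einstein gravity [17]. It would also be interesting to know whether rotation changes the critical dimension.
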